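\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ud}{u^{\dagger}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\LEB}{\mathsf{L}^{\mathrm{EB}}}
\newcommand{\LKF}{\mathsf{L}^{\mathrm{KF}}}
\newcommand{\sEB}{s^{\mathrm{EB}}}
\newcommand{\sKF}{s^{\mathrm{KF}}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A Short Proof for Empirical Bayes and Kernel Flow]{A Short Proof of the Consistency of Empirical Bayes and Kernel Flow for Regularity Estimation}
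\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The accuracy of Gaussian process regression depends on the regularity of the kernel, which usually has to be learned from data. For a Mat\'ern-like field of regularity $s$ observed on dyadic lattices in the $d$-dimensional torus, Chen, Owhadi and Stuart proved that the empirical Bayes estimator of this parameter tends to $s$ and that the kernel flow estimator tends to $\frac{s-d/2}{2}$, in probability. We give a short and self-contained proof of both statements under the same hypotheses. For empirical Bayes, the inequality $x-\log x\ge|\log x|$ bounds the error directly, with no estimate of the determinant or of the data-fit term. For kernel flow, taking an imaginary part produces a lower bound for the loss in which the random factors do not involve the parameter. Neither argument needs a law of large numbers or a uniform convergence theorem. Both limits are obtained almost surely and with error bounds, and the first needs no compactness of the parameter set.
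\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Context}
The parameters of a kernel can be fitted by maximizing a likelihood, as in empirical Bayes (EB), or by asking that the regressor change little when part of the data is withheld, as in the kernel flow (KF) method of Owhadi and Yoo \cite{OY}. Chen, Owhadi and Stuart \cite[Theorem~2.7]{COS} showed that these two criteria select different regularities in the large data limit, and they identified both limits. The purpose of this paper is to prove their theorem by a shorter and more elementary route.

\subsection{Gaussian Process Regression}
Let $K_t$ be a family of positive definite kernels, and let $\|\cdot\|_t$ be the norm of the reproducing kernel Hilbert space of $K_t$. From the values of a real function $\ud$ on a finite set $\cX$, Gaussian process regression builds the interpolant
\[
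u(\cdot,t,\cX)=K_t(\cdot,\cX)K_t(\cX,\cX)^{-1}\ud(\cX)\,.
\]
By the reproducing property,
\begin{equation}\label{eq:norm}
\|u(\cdot,t,\cX)\|_t^2=\ud(\cX)^\sfT K_t(\cX,\cX)^{-1}\ud(\cX)\,.
\end{equation}

\subsection{Two Approaches}
\subsubsection{Empirical Bayes Approach}
EB selects the $t$ under which the data are most likely. That is, it minimizes
\[
\|u(\cdot,t,\cX)\|_t^2+\log\det K_t(\cX,\cX)\,.
\]

\subsubsection{Approximation Theoretic Approach}
KF takes a subset $\cX'\subset\cX$ and minimizes
\begin{equation}\label{eq:pyth}
\frac{\|u(\cdot,t,\cX)-u(\cdot,t,\cX')\|_t^2}{\|u(\cdot,t,\cX)\|_t^2}
=\frac{\|u(\cdot,t,\cX)\|_t^2-\|u(\cdot,t,\cX')\|_t^2}{\|u(\cdot,t,\cX)\|_t^2}\,.
\end{equation}
The equality holds because the difference of the two interpolants vanishes on $\cX'$, and is therefore orthogonal to $u(\cdot,t,\cX')$.

\subsection{Our Contributions}
The proof in \cite{COS} finds the order of growth of each term in the two losses. It establishes a law of large numbers for weighted random series, uniformly in the exponent, and then examines several ranges of $t$ in turn. We replace this by one observation for each estimator.

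\subsubsection{Empirical Bayes}
We do not separate the two terms of the loss. Up to an additive constant, the loss is a sum of values of $x-\log x$, and this function dominates $|\log x|$. One chain of inequalities, \eqref{eq:chain} below, then bounds the error. It treats $t<s$ and $t>s$ together, and its right hand side involves only the true parameter.

\subsubsection{Kernel Flow}
The numerator in \eqref{eq:pyth} is a weighted sum of terms $|z-\rho z'|^2$, where $z,z'$ are Fourier coefficients of the data and $\rho$ depends on $t$. Since $\rho$ is real, such a term is at least $\rho^2$ times the squared distance from $z'$ to the line $\bR z$. This distance does not depend on $t$, so a single estimate covers all $t$ at once. The only limit theorem needed afterwards is the first Borel--Cantelli lemma.

\subsection{Literature Review}
\subsubsection{Likelihood Estimation of Regularity}
The periodic model is discussed by Stein \cite[Section~6.7]{Stein}. The EB half of the theorem in \cite{COS} has since been extended in several directions. Karvonen \cite{Karvonen} proved asymptotic bounds on Euclidean domains. Korte-Stapff, Karvonen and Moulines \cite{KKM} proved almost sure consistency, over bounded parameter intervals, for Gaussian Whittle--Mat\'ern fields at quasi-uniform points of a closed manifold; they use Sobolev approximation theory and two-sided bounds on conditional variances. Joint asymptotic normality of the regularity and amplitude estimators is due to Petit \cite{Petit} on the circle and to Simas and Wallin \cite{SW} on grids in a cube. These results reach well beyond our setting.

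For the torus, the shortest earlier route that we know is that of \cite{COS}, with the determinant computed from the explicit spectrum as in the appendix of that paper; see also the sketch in \cite[Section~3.2]{Petit}. It needs two-sided eigenvalue bounds, the growth rate of the determinant, and a probabilistic lower bound on the data-fit term. Our EB proof needs none of the three.

\subsubsection{Kernel Flow and Superconvergence}
We know of no proof of the KF half other than the original one. The factor $\frac12$ in its limit is related to the doubling and subsequent saturation of convergence rates in kernel interpolation \cite{Schaback,Wenzel}. We do not use that theory.

\subsubsection{Borrowed Ideas}
The Fourier diagonalization in Proposition~\ref{prop:fourier} is classical \cite{CW,Stein} and also appears in \cite{COS}. Lemma~\ref{lem:mu} is part of \cite[Lemma~2.15]{COS}. The plan of bounding the KF numerator from both sides by grouping aliased frequencies, and the exponents that result, come from \cite[Propositions~2.21 and~2.22]{COS}. Writing a Gaussian likelihood through $x-\log x$ goes back to Itakura and Saito \cite{IS}, and comparing the loss at a minimizer with the loss at the truth is the usual basic inequality of $M$-estimation \cite{vdG}. Proposition~\ref{prop:D} is the familiar decomposition of a weighted sum of squares within and between groups. All of these facts are proved below in the form in which they are used.

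\subsection{Organization}
Section~\ref{sec:main} sets up the model, states the theorem, and proves it, leaving four short computations to Section~\ref{sec:proofs}. Section~\ref{sec:conclusion} contains concluding remarks.

\section{Regularity Parameter Learning for the Mat\'ern-like Model}\label{sec:main}
The model and the estimators, recalled in Subsections~\ref{sec:model} and~\ref{sec:learning}, are those of \cite{COS}. The theorem is in Subsection~\ref{sec:theorem}. After the preparations of Subsection~\ref{sec:toolkit}, its two parts are proved in Subsections~\ref{sec:EB} and~\ref{sec:KF}.

\subsection{The Mat\'ern-like Model}\label{sec:model}
Let $\bT^d=\bR^d/\bZ^d$. For $t>d/2$, the operator $(-\Delta)^{-t}$ on functions of mean zero has the kernel
\begin{equation}\label{eq:kernel}
K_t(x,y)=\sum_{k\in\bZ^d\setminus\{0\}}|2\pi k|^{-2t}e^{2\pi i\langle k,x-y\rangle}\,,
\end{equation}
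and the associated norm is $\|v\|_t^2=\sum_{k\neq0}|2\pi k|^{2t}|\hat v(k)|^2$. Fix $s>d/2$. The truth is $\ud\sim\cN(0,(-\Delta)^{-s})$, the real centered Gaussian field with covariance function $K_s$.

\subsection{Regularity Parameter Learning}\label{sec:learning}
At level $q\ge0$ the field is observed on the lattice $\cX_q=(2^{-q}\bZ^d)/\bZ^d$, and KF uses the subset $\cX_{q-1}$. We always write
\[
n=2^q,\qquad N=n^d\,.
\]
Let $K(t,q)=K_t(\cX_q,\cX_q)$. Define the \emph{norm term} and the \emph{interaction term} by
\[
Q_q(t)=\ud(\cX_q)^\sfT K(t,q)^{-1}\ud(\cX_q),\qquad D_q(t)=Q_q(t)-Q_{q-1}(t)\,.
\]
By \eqref{eq:norm} and \eqref{eq:pyth}, the two losses are
\[
\LEB(t,q)=Q_q(t)+\log\det K(t,q),\qquad \LKF(t,q)=\frac{D_q(t)}{Q_q(t)}\,.
\]
For $\delta>0$ let $I=[d/2+\delta,1/\delta]$. Both losses are almost surely continuous in $t$. The estimators $\sEB(q)$ and $\sKF(q)$ are any measurable choices of their minimizers over $I$.

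\subsection{Consistency}\label{sec:theorem}
\subsubsection{Main Theorem}
Put
\[
t_*=\frac{s-d/2}{2},\qquad\text{so that}\qquad 2s=4t_*+d\,.
\]

\begin{theorem}\label{thm:main}
Let $\delta>0$, $s>d/2$ and $\ud\sim\cN(0,(-\Delta)^{-s})$.
\begin{enumerate}
\item[(a)] If $s\in I$, then $\sEB(q)\to s$ almost surely. Moreover, there is an absolute constant $C_0$ such that $\bE|\sEB(q)-s|^2\le C_0q^{-2}$ for all $q\ge1$.
\item[(b)] If $t_*\in I$, then $\sKF(q)\to t_*$ almost surely. Moreover, almost surely, $|\sKF(q)-t_*|\le 7q^{-1}\log_2q$ for all large $q$.
\end{enumerate}
\end{theorem}

\begin{remark}
In particular both limits hold in probability, which is the statement of \cite[Theorem~2.7]{COS}. As in that theorem, the limits may be endpoints of $I$, and (b) does not require $s\in I$.
\end{remark}

\subsubsection{Proof Strategy}
In both parts we take any $t$ whose loss does not exceed the loss at the claimed limit, and we bound its distance from that limit in terms of a few random variables that do not depend on $t$. These variables are then controlled by their moments.

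\subsubsection{Notations}
We write $A\lesssim B$, or $B\gtrsim A$, if $A\le CB$ for a deterministic $C$ that depends only on $d,\delta,s$. We write $A\simeq B$ if $A\lesssim B\lesssim A$, and $x_+=\max(x,0)$.

Let $G_q=\bZ^d/n\bZ^d$. We regard its $N$ elements as subsets of $\bZ^d$ and call them \emph{classes}. Each $c\in G_{q-1}$ is the disjoint union of $2^d$ classes $a\in G_q$, its \emph{children}; a sum over $a\subset c$ runs over them. For $a\in G_q$ set
\[
|a|=\min_{k\in a\setminus\{0\}}|k|,\qquad \mu_t(a)=\sum_{k\in a\setminus\{0\}}|2\pi k|^{-2t}\,.
\]
With these definitions the class of $0$ needs no separate treatment. Every class meets $\{1,\dots,n\}^d$, so
\begin{equation}\label{eq:size}
1\le|a|\le\sqrt d\,n\,.
\end{equation}

\subsection{Toolkit: Discrete Fourier Characterization}\label{sec:toolkit}
For $a\in G_q$, the functions $e^{2\pi i\langle k,\cdot\rangle}$ with $k\in a$ all have the same restriction $\phi_a\in\bC^N$ to $\cX_q$. The vectors $\phi_a$ are orthogonal and have squared length $N$. Define the Fourier coefficients $z_a$ of the data by
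\begin{equation}\label{eq:z}
\ud(\cX_q)=\sum_{a\in G_q}z_a\phi_a\,.
\end{equation}

\begin{proposition}\label{prop:fourier}
Let $t>d/2$.
\begin{enumerate}
\item[(i)] We have
\[
Q_q(t)=\sum_{a\in G_q}\frac{|z_a|^2}{\mu_t(a)},\qquad \det K(t,q)=\prod_{a\in G_q}\bigl(N\mu_t(a)\bigr)\,.
\]
\item[(ii)] For $a,b\in G_q$ we have $\bE z_a\bar z_b=\mu_s(a)\mathbf 1_{a=b}$. If $a=-a$, then $z_a$ is real with law $\cN(0,\mu_s(a))$. If $A\subset G_q$ is disjoint from $-A$, then the real and imaginary parts of the $z_a$, $a\in A$, are all independent, with laws $\cN(0,\mu_s(a)/2)$.
\item[(iii)] For $c\in G_{q-1}$ we have $\mu_t(c)=\sum_{a\subset c}\mu_t(a)$ and $z_c=\sum_{a\subset c}z_a$.
\end{enumerate}
\end{proposition}

See Subsection~\ref{pf:fourier} for the proof. By (ii), almost surely no $z_a$ vanishes, and we work on this event from now on.

\subsection{Proof for the Empirical Bayesian Estimator}\label{sec:EB}
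Let $\psi(x)=x-\log x$. Since $x\ge2\log x$, we have $\psi(x)\ge|\log x|$ for all $x>0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Put $\zeta_a(t)=|z_a|^2/\mu_t(a)$. By Proposition~\ref{prop:fourier}(i),
\begin{equation}\label{eq:IS}
\LEB(t,q)=\sum_{a\in G_q}\psi(\zeta_a(t))+\sum_{a\in G_q}\log(N|z_a|^2)\,,
\end{equation}
and the second sum does not depend on $t$.

Increasing $t$ by $h\ge0$ divides every term of $\mu_t(a)$ by at least $(2\pi|a|)^{2h}$. Hence
\[
|\log\zeta_a(t)-\log\zeta_a(s)|\ge2|t-s|\log(2\pi|a|)\,.
\]
For $q\ge1$, half of the classes have first coordinate in $[n/4,3n/4)$ modulo $n$. These satisfy $|a|\ge n/4$, so $2\pi|a|\ge n$. Therefore, whenever $\LEB(t,q)\le\LEB(s,q)$,
\begin{equation}\label{eq:chain}
\begin{aligned}
|t-s|\,N\log n&\le\sum_a|\log\zeta_a(t)-\log\zeta_a(s)|\\
&\le\sum_a\psi(\zeta_a(t))+\sum_a\psi(\zeta_a(s))\le2\sum_a\psi(\zeta_a(s))\,.
\end{aligned}
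\end{equation}
This applies to $t=\sEB(q)$ because $s\in I$. By Proposition~\ref{prop:fourier}(ii), each $\zeta_a(s)$ is distributed as $\chi^2_1$ or as $\chi^2_2/2$, and $\psi$ is square integrable under both laws. The triangle inequality in $L^2$ now gives $\bE|\sEB(q)-s|^2\le C_0q^{-2}$. These bounds are summable, so $\sum_q|\sEB(q)-s|^2<\infty$ almost surely.
\end{proof}

\begin{remark}
The proof did not use $\delta$, so (a) also holds when the loss is minimized over all of $(d/2,\infty)$. A minimizer exists there: $\mu_t(a)$ tends to $\infty$ as $t\downarrow d/2$ and to $0$ as $t\to\infty$, so \eqref{eq:IS} tends to $\infty$ at both ends. For EB, this answers the question raised in \cite[Remark~2.9]{COS}.
\end{remark}

\subsection{Proof for the Kernel Flow Estimator}\label{sec:KF}
In this subsection $t_*\in I$ and $q\ge3$. We need the size of $\mu_t(a)$, which is computed in Subsection~\ref{pf:mu}.

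\begin{lemma}\label{lem:mu}
For $t\in I\cup\{s\}$ and every class $a$ of any level, $\mu_t(a)\simeq|a|^{-2t}$.
\end{lemma}

The interaction term splits into least squares problems with one unknown each.

\begin{proposition}\label{prop:D}
We have
\begin{equation}\label{eq:D}
D_q(t)=\sum_{c\in G_{q-1}}\ \min_{\lambda\in\bC}\ \sum_{a\subset c}\frac{|z_a-\lambda\mu_t(a)|^2}{\mu_t(a)}\,,
\end{equation}
and the minimum for the class $c$ is attained at $\lambda=z_c/\mu_t(c)$.
\end{proposition}

\begin{proof}
Expanding the squares and using Proposition~\ref{prop:fourier}(iii) gives
\[
\sum_{a\subset c}\frac{|z_a-\lambda\mu_t(a)|^2}{\mu_t(a)}
=\sum_{a\subset c}\frac{|z_a|^2}{\mu_t(a)}-\frac{|z_c|^2}{\mu_t(c)}+\frac{|z_c-\lambda\mu_t(c)|^2}{\mu_t(c)}\,.
\]
Minimize over $\lambda$, sum over $c$, and apply Proposition~\ref{prop:fourier}(i).
\end{proof}

To bound \eqref{eq:D} from below, we keep one child $a$ of each class $c$ in a cube of frequencies. The optimal residual is $z_a-\rho z_c$ with $\rho=\mu_t(a)/\mu_t(c)$, and for every real $\rho$,
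\begin{equation}\label{eq:phase}
|z_a-\rho z_c|\ge\Bigl|\im\frac{(z_a-\rho z_c)\bar z_a}{|z_a|}\Bigr|
=|\rho|\,\Bigl|\im\frac{z_c\bar z_a}{|z_a|}\Bigr|\,.
\end{equation}
On the right, the parameter and the data appear in separate factors. Subsection~\ref{pf:lower} derives the following consequence.

\begin{proposition}[Lower bound, for all $t$]\label{prop:lower}
For each integer $1\le r\le n/8$ there is a random variable $V_{q,r}>0$, with $\bE V_{q,r}^{-1/4}\lesssim1$, such that almost surely
\[
D_q(t)\gtrsim n^{-2t}\,r^{4(t-t_*)}\,V_{q,r}\qquad\text{for all }t\in I\,.
\]
\end{proposition}

An upper bound is needed only at $t_*$, and only in expectation. It follows from a convenient choice of $\lambda$ in \eqref{eq:D}; see Subsection~\ref{pf:upper}.

\begin{proposition}[Upper bound, at $t_*$]\label{prop:upper}
We have $\bE D_q(t_*)\lesssim q\,n^{-2t_*}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
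Set
\[
U_q=\frac{n^{2t_*}}{q}D_q(t_*),\qquad V_q=\min(V_{q,1},V_{q,n/8}),\qquad W_q=\sum_{a\in G_q}|a|^{3t_*}|z_a|^2\,.
\]
The two propositions give $\bE U_q\lesssim1$ and $\bE V_q^{-1/4}\lesssim1$. Since the classes are disjoint, Lemma~\ref{lem:mu} gives
\[
\bE W_q\lesssim\sum_{a\in G_q}|a|^{3t_*-2s}\le\sum_{k\neq0}|k|^{-d-t_*}\lesssim1\,.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely each of $U_q$, $V_q^{-1/4}$ and $W_q$ is at most $q^2$ for all large $q$. Consider such a $q$.

The interaction terms are nonnegative at every level, so $Q_q(t_*)\ge Q_0(t_*)=\ud(0)^2/K_{t_*}(0,0)$. This number is almost surely positive, and
\begin{equation}\label{eq:at}
\LKF(t_*,q)\lesssim q^{3}\,n^{-2t_*}/\ud(0)^2\,.
\end{equation}
Now let $t=t_*+h$ be any point of $I$. Proposition~\ref{prop:lower}, with $r=1$ if $h\le0$ and $r=n/8$ if $h>0$, gives
\[
D_q(t)\gtrsim n^{-2t_*+2|h|}\,V_q\,.
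\]
Since $2t-3t_*=2h-t_*$, Lemma~\ref{lem:mu} and \eqref{eq:size} give
\[
Q_q(t)\lesssim\sum_{a\in G_q}|a|^{2t}|z_a|^2\lesssim n^{(2h-t_*)_+}\,W_q\,.
\]
Dividing, and using $2|h|-(2h-t_*)_+\ge\min(2|h|,t_*)$, we obtain
\begin{equation}\label{eq:away}
\LKF(t,q)\gtrsim q^{-10}\,n^{-2t_*+\min(2|h|,t_*)}\,.
\end{equation}
For $t=\sKF(q)$ we have $\LKF(t,q)\le\LKF(t_*,q)$, so \eqref{eq:at} and \eqref{eq:away} imply
\[
2^{q\min(2|h|,t_*)}\lesssim q^{13}/\ud(0)^2\,.
\]
Thus $\min(2|h|,t_*)\le14q^{-1}\log_2q$ for all large $q$. The right hand side is eventually smaller than $t_*$, and then $|h|\le7q^{-1}\log_2q$.
\end{proof}

\subsection{Discussions}
First, inequality \eqref{eq:phase} is what removes the question of uniformity in $t$. The Gaussian variables in the lower bound of \cite[Proposition~2.21]{COS} are normalized residuals, which change with $t$. Here one variable $V_{q,r}$ serves for the whole interval.

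Second, the field is real, so $z_{-a}=\bar z_a$ and the Fourier coefficients are not all independent. This causes no difficulty, because we bound sums over frequencies using only linearity and convexity. Independence of distinct coefficients is used once, among the children of a single class, in Subsection~\ref{pf:lower}.

\section{Concluding Remarks}\label{sec:conclusion}
Changing the regularity by a fixed amount changes the high frequency variances by a power of $n$. Crude moment bounds are therefore enough to locate both minimizers, once the randomness has been separated from the parameter. We do not claim that the resulting error bounds are sharp; much faster rates for likelihood estimators are proved for related models in \cite{Petit,SW}.

Like the proof in \cite{COS}, ours relies on the lattice, which makes all the matrices $K(t,q)$ of a given level diagonal in one basis. It would be interesting to find a substitute for \eqref{eq:phase} at scattered points, where to our knowledge the limit of the KF estimator has not been determined.

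\section{Appendix: Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:fourier}}\label{pf:fourier}
\begin{proof}
Grouping the absolutely convergent series \eqref{eq:kernel} by classes gives
\[
K(t,q)=\sum_{a\in G_q}\mu_t(a)\phi_a\phi_a^*\,.
\]
So $\phi_a$ is an eigenvector with eigenvalue $N\mu_t(a)>0$, and (i) follows from \eqref{eq:z}.

The variables $z_a=N^{-1}\phi_a^*\ud(\cX_q)$ have centered, jointly Gaussian real and imaginary parts, and $\bar z_b=z_{-b}$. Hence
\[
\bE z_a\bar z_b=N^{-2}\phi_a^*K(s,q)\phi_b=\mu_s(a)\mathbf 1_{a=b},\qquad \bE z_az_b=\mu_s(a)\mathbf 1_{a=-b}\,.
\]
These two identities determine the covariances of all real and imaginary parts, and give (ii).

The first identity in (iii) is immediate from the definition of $\mu_t$. For the second, restrict \eqref{eq:z} to $\cX_{q-1}$, where $\phi_a=\phi_c$ for $a\subset c$, and compare coefficients.
\end{proof}

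\subsection{Proof of Lemma \ref{lem:mu}}\label{pf:mu}
\begin{proof}
Let $m$ be a shortest nonzero element of $a\in G_q$. Any other nonzero element is $k=m+nj$ with $j\neq0$, and $n|j|=|k-m|\le2|k|$. Therefore
\[
|a|^{-2t}\le(2\pi)^{2t}\mu_t(a)\le|a|^{-2t}+(n/2)^{-2t}\sum_{j\neq0}|j|^{-2t}\lesssim|a|^{-2t}\,.
\]
The last step uses \eqref{eq:size} and the fact that $I\cup\{s\}$ is a compact subset of $(d/2,\infty)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}\label{pf:lower}
\begin{proof}
For $m\in\bZ^d\cap[r,2r)^d$, let $c\in G_{q-1}$ be the class of $m$. All coordinates of $m$ lie in $(0,n/4)$. Hence these $r^d$ classes are distinct, $c\neq-c$, and $|c|=|m|\simeq r$. Fix a child $a$ of $c$ that does not contain $m$, and put
\[
Y_m=\im\frac{z_c\bar z_a}{|z_a|}=\im\frac{(z_c-z_a)\bar z_a}{|z_a|}\,.
\]
By \eqref{eq:phase} with $\rho=\mu_t(a)/\mu_t(c)$, the contribution of $c$ to \eqref{eq:D} is at least
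\begin{equation}\label{eq:one}
\frac{\mu_t(a)}{\mu_t(c)^2}\,Y_m^2\gtrsim n^{-2t}r^{4t}\,Y_m^2\qquad\text{for all }t\in I\,,
\end{equation}
where we used Lemma~\ref{lem:mu} and \eqref{eq:size}.

Since $c\neq-c$, Proposition~\ref{prop:fourier}(ii) applies to the set of children of $c$. The variable $z_c-z_a$ is the sum of the coefficients of the children other than $a$. It is therefore independent of $z_a$, and its real and imaginary parts are independent with law $\cN(0,\sigma_m^2)$, where
\[
2\sigma_m^2=\mu_s(c)-\mu_s(a)\ge|2\pi m|^{-2s}\gtrsim r^{-4t_*-d}\,.
\]
The law of $z_c-z_a$ is invariant under rotations, so conditioning on $z_a$ shows that $g_m=Y_m/\sigma_m$ is standard normal.

Let $V_{q,r}=r^{-d}\sum_mg_m^2$. Summing \eqref{eq:one} over $m$ gives the stated bound on $D_q(t)$. Finally, by the convexity of $x\mapsto x^{-1/4}$,
\[
\bE V_{q,r}^{-1/4}\le r^{-d}\sum_m\bE|g_m|^{-1/2}\lesssim1\,.\qedhere
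\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}\label{pf:upper}
\begin{proof}
For $c\in G_{q-1}$, let $m$ be a shortest nonzero element of $c$, and let $b$ be the child that contains it. Any other nonzero $k\in c$ satisfies $n/2\le|k-m|\le2|k|$. Together with \eqref{eq:size}, this shows that $|a|\simeq n$ for each child $a\neq b$.

In \eqref{eq:D}, take $t=t_*$ and $\lambda=z_b/\mu_{t_*}(b)$. The term $a=b$ vanishes. For $a\neq b$ we have $\bE z_a\bar z_b=0$, so by Lemma~\ref{lem:mu} the term $a$ has expectation
\[
\frac{\mu_s(a)}{\mu_{t_*}(a)}+\frac{\mu_{t_*}(a)\mu_s(b)}{\mu_{t_*}(b)^2}
\simeq n^{2t_*-2s}+n^{-2t_*}|b|^{4t_*-2s}
=n^{-2t_*}\bigl(n^{-d}+|b|^{-d}\bigr)\,.
\]
There are $2^d-1$ such terms for each $c$, and $n^{-d}\lesssim|b|^{-d}$ by \eqref{eq:size}. Different classes $c$ have different children $b$, so
\[
\bE D_q(t_*)\lesssim n^{-2t_*}\sum_{b\in G_q}|b|^{-d}
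\le n^{-2t_*}\sum_{0<|k|\le\sqrt d\,n}|k|^{-d}\lesssim q\,n^{-2t_*}\,.\qedhere
\]
\end{proof}

\end{document}
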